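\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qt}{\mathbb{Q}^t}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title{Distinguished Laminations for Positive Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fraser and Le that a cone in the positive tropical Grassmannian parameterizes the higher laminations whose boundary distances are multiples of $\omega_1$. We construct the lamination by extending the tropical Pl\"ucker coordinates from sets to multisets, parking repeated indices around a circle. Existence and uniqueness then both come down to the three-term relation. We also correct the explicit inequalities for the cone: those originally given are necessary, but for $k\ge 3$ they are not sufficient.
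\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A positive tropical point of the Grassmannian $\Gr(k,n)$ assigns a number to each $k$-subset of $\{1,\dots,n\}$. One would like to read these numbers as measurements of a geometric object. For $k=2$, Speyer and Sturmfels \cite{SS} showed that tropical points are metric trees, and the positive ones are the planar trees \cite{SW}.

In \cite{FL}, Fraser and Le treat arbitrary $k$ using the \emph{higher laminations} of \cite{GS}, \cite{Le}, which are positive configurations $x_1,\dots,x_n$ in an affine building. Many laminations have the same Pl\"ucker coordinates. The main theorem of \cite{FL} says that, over a certain cone, exactly one of them has every distance $d(x_{i-1},x_i)$ proportional to the fundamental coweight $\omega_1$. It also says that this cone meets every lineality space and is cut out by explicit inequalities.

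The proof in \cite{FL}, carried out in detail for $\Gr(4,8)$, constructs a lift in one triangulation of the $n$-gon. It then computes the hives of $n$ auxiliary laminations, uses them to move the lift into the hive cone, and appeals to a criterion of Goncharov and Shen on consecutive triangles. We know of no other proof. In related work, Early and Lam \cite{EL} give canonical models by planar graphs when $k=3$.

Our proof is uniform in $k$ and $n$ and needs none of these steps, nor the theory of cluster fibrations. We regard a lamination as a function on $k$-element multisets. The three-term relation says that the slopes of this function are monotone. The boundary condition makes two extreme slopes equal, so all the slopes between them are equal too. This gives uniqueness, together with a formula for the lamination. For existence, we use the formula to reduce every required relation to a Pl\"ucker relation or to a single type of inequality.

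One correction to the statement is needed. The cone is determined by the property above, and for $k\ge3$ the inequalities printed in \cite[(10)]{FL} define a strictly larger set. We prove the theorem with the correct $n$ inequalities, \eqref{ineq} below. All references to \cite{FL} are to the arXiv version of October 2017.

Several ingredients come from earlier work. Equations \eqref{frozens} and \eqref{rule}, and the invertibility of \eqref{frozens}, are from \cite[Section 6.2]{FL}, and Lemma~\ref{key} extends the two-rhombus argument given there. We reprove all of these. The functions on multisets that we use are essentially Kamnitzer's $n$-hives \cite{K}. For hive inequalities as degenerate Pl\"ucker relations, see \cite{B}, \cite{BHKKL}, \cite{E}. Parking goes back to Konheim and Weiss \cite{KW}, and its independence of the order of moves is a standard abelian property \cite{DF}.

Section 2 fixes notation and states the results we quote. Section 3 proves the theorem. Section 4 compares our inequalities with those of \cite{FL} and with the potential of \cite{ShW}. The appendix proves a standard fact about coordinates.

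\section{Background}

\subsection{The three-term relation}
Fix $2\le k<n$. A \emph{label} is an element of $\Z/n$. Let $\M_m$ be the set of multisets of $m$ labels. We write multisets as monomials or as lists, so that $\beta pq$ is $\beta$ with $p$ and $q$ adjoined, and $i^k$ consists of $k$ copies of $i$.

A quadruple of labels is \emph{cyclic} if it is represented by integers $p\le q\le r\le s\le p+n$. For such a quadruple, a multiset $\beta\in\M_{k-2}$ and a function $f:\M_k\to\Q$, consider the relation
\begin{equation}\label{three}
f(\beta pr)+f(\beta qs)=\max\{f(\beta pq)+f(\beta rs),\ f(\beta ps)+f(\beta qr)\}.
\end{equation}
It is unchanged when the quadruple is rotated. For a quadruple $(p,p,q,r)$ it is equivalent to
\begin{equation}\label{hive}
f(\beta pp)+f(\beta qr)\le f(\beta pq)+f(\beta pr).
\end{equation}
The \emph{hive inequalities} are the instances of \eqref{hive} in which $p,q,r$ are distinct and $\beta$ is supported on $\{p,q,r\}$.

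\subsection{Configuration spaces of vectors and flags}
Let $\Conf_nV$ be the space of $n$ vectors in $V=\mathbb C^k$ modulo $\SL_k$, that is, the affine cone over $\Gr(k,n)$. Its Pl\"ucker coordinates are positive functions, and some of them form a positive chart \cite{S}. Hence a point $y\in\Conf_nV(\Qt)$ is determined by its tropical Pl\"ucker coordinates $y(I)$. They satisfy \eqref{three} whenever $\beta pqrs$ has no repeated label, and we call these instances the \emph{Pl\"ucker relations}. The \emph{lineality space} of $y$ consists of the points $I\mapsto y(I)+\sum_{i\in I}\tau_i$ with $\tau\in\Q^n$.

Let $\Conf_n\A$ be the space of $n$ principal flags modulo $\SL_k$, each flag being represented by an ordered basis of determinant $1$. For $\alpha\in\M_k$ with multiplicities $\alpha_1,\dots,\alpha_n$, let $\Delta_\alpha$ be the determinant of the first $\alpha_1$ vectors of the first flag, followed by the first $\alpha_2$ vectors of the second, and so on. For any triangulation of the $n$-gon, the nonconstant $\Delta_\alpha$ with $\alpha$ supported on one of its triangles form a positive chart \cite{FG}. The map $\pi:\Conf_n\A\to\Conf_nV$ keeps the first vector of each flag.

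\begin{lemma}\label{coords}
The tropicalizations of the $\Delta_\alpha$ identify $\Conf_n\A(\Qt)$ with the set of functions $f:\M_k\to\Q$ that vanish at every $i^k$ and satisfy \eqref{three} for all $\beta$ and all cyclic quadruples of distinct labels. The map $\pi^t$ restricts $f$ to $k$-element sets.
\end{lemma}

This is well known (compare \cite{FG}, \cite{DKK}); the appendix contains a proof. The spaces $V'$ and $\A'$ of \cite{FL} give the same rational tropical points as $V$ and $\A$, so we omit the primes.

\subsection{Higher laminations and hives}
By a \emph{higher lamination} we always mean a rational, non-virtual one. This is a positive configuration $x_1,\dots,x_n$ of rational points of the affine building, two configurations being identified if they have the same tropical coordinates. We use the building only through the following dictionary, which is also the starting point of \cite{FL}.

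\begin{theorem}[{\cite{GS}, \cite[Theorem 5.19 and Section 5.7]{Le}}]\label{dictionary}
Taking tropical coordinates identifies higher laminations with the points $f\in\Conf_n\A(\Qt)$ that satisfy the hive inequalities. Distances are given by $\omega_j\cdot d(x_p,x_q)=f(p^{k-j}q^j)$ for $0<j<k$.
\end{theorem}

A lamination $f$ \emph{represents} $y$ if $\pi^t(f)=y$. We call it \emph{distinguished} if $d(x_{i-1},x_i)=a_i\omega_1$ for all $i$, with $a_i\in\Q$. Put $c_i=a_i/k$. Since $\omega_{k-j}\cdot\omega_1=j/k$, this condition reads
\begin{equation}\label{boundary}
f\big((i-1)^j\,i^{k-j}\big)=jc_i\qquad(0\le j\le k-1).
\end{equation}

\section{Distinguished representatives}

\subsection{Heuristics}
This paragraph is motivation only. The number $f(\alpha)$ measures the largest determinant formed from $\alpha_i$ vectors of each lattice $x_i$. If $d(x_{i-1},x_i)$ is a multiple of $\omega_1$, then a rescaling of $x_{i-1}$ lies in $x_i$ with cyclic quotient. Given two vectors of $x_i$, a column operation moves one of them into this sublattice. So a repeated label $i$ can be traded for $i-1$ at a fixed price. After enough trades, no label is repeated and we are looking at a Pl\"ucker coordinate.

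\subsection{Main theorem and key lemma}
For $y\in\Conf_nV(\Qt)$, put
$$F_i=y(i,i+1,\dots,i+k-1),\qquad F_i^-=y(i-1,i+1,\dots,i+k-1).$$
There are unique rational numbers $c_i$ such that
\begin{equation}\label{frozens}
F_i=\sum_{j=1}^{k-1}j\,c_{i+j}\qquad\text{for all }i.
\end{equation}
Indeed, this circulant system has eigenvalues $\sum_{j=1}^{k-1}j\zeta^j$ with $\zeta^n=1$. If one of them vanished, multiplying by $1-\zeta^{-1}$ would give $(k-1)\zeta^{k-1}=1+\zeta+\dots+\zeta^{k-2}$. The triangle inequality then forces $\zeta=1$, where the eigenvalue is $\binom k2\neq0$.

\begin{theorem}[{cf.~\cite[Theorem 6.3]{FL}}]\label{main}
There is a cone $\Conf^+_nV(\Qt)\subset\Conf_nV(\Qt)$ such that:
\begin{enumerate}
\item A point $y$ is represented by a distinguished higher lamination if and only if it lies in the cone, and this lamination is then unique.
\item The cone meets every lineality space.
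\item With $c_i$ given by \eqref{frozens}, the cone is cut out by
\begin{equation}\label{ineq}
F_i^-\le F_i+c_i\qquad\text{for all }i.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is a study of the \emph{slopes}
$$D_i(\gamma)=f(\gamma,i-1)-f(\gamma,i),\qquad\gamma\in\M_{k-1}.$$
When working with $D_i$, order the labels by $i\prec i+1\prec\dots\prec i-2\prec i-1$. For $r\prec s$, relation \eqref{three} for $\beta$ and $(i-1,i,r,s)$ implies
\begin{equation}\label{mono}
D_i(\beta r)\ge D_i(\beta s).
\end{equation}

\begin{lemma}\label{key}
Let $f$ be a higher lamination satisfying \eqref{boundary} for some numbers $c_i$. Then $D_i(\gamma)\le c_i$ for all $\gamma$, and
\begin{equation}\label{rule}
D_i(\gamma)=c_i\qquad\text{whenever }i\in\gamma.
\end{equation}
\end{lemma}

\begin{proof}
If $r,s\notin\{i-1,i\}$, then \eqref{mono} holds by Lemma~\ref{coords}. If $\{i-1,i,r,s\}$ has three elements and supports $\beta$, then \eqref{mono} is a hive inequality. We use only these cases, changing one entry of $\gamma$ at a time.

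Change every entry other than $i-1$ and $i$ to $i+1$. Then change each $i-1$ to $i+1$, and each $i+1$ to $i$. No step decreases $D_i$, so
$$D_i(\gamma)\le D_i(i^{k-1})=c_i.$$
Now suppose that $i\in\gamma$, and start again. Change every entry other than $i-1$ and $i$ to $i-2$. Then change all but one $i$ to $i-2$, and each $i-2$ to $i-1$. No step increases $D_i$, so
\[
D_i(\gamma)\ge D_i\big(i\,(i-1)^{k-2}\big)=(k-1)c_i-(k-2)c_i=c_i.\qedhere
\]
\end{proof}

\subsection{Construction and proof}
If the label $i$ is repeated in a multiset, the \emph{move} at $i$ replaces one copy of $i$ by $i-1$, at \emph{cost} $c_i$. One may picture a car that finds its parking space taken and drives on to the next. Equation \eqref{rule} says that each move increases $f$ by its cost.

\begin{lemma}\label{parking}
For any $c\in\Q^n$, a function $y$ on $k$-element sets has a unique extension $f:\M_k\to\Q$ satisfying \eqref{rule}. This extension vanishes at every $i^k$ if and only if \eqref{frozens} holds, and in that case it satisfies \eqref{boundary}.
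\end{lemma}

\begin{proof}
Moves never shrink the support, which has at most $k<n$ elements. So in any sequence of moves some label never occurs, and no entry can go all the way around the circle. The sequences starting at $\alpha$ therefore have bounded length, and a maximal one ends at a set $I$. We are forced to put
$$f(\alpha)=y(I)-(\text{total cost}).$$
If moves at $i\ne j$ are both available, each remains available after the other, and the two orders give the same multiset at the same cost. By induction on the length of the longest sequence starting at $\alpha$, neither $I$ nor the total cost depends on any choices. Thus $f$ is well defined and satisfies \eqref{rule}.

We pass from $(i+k-1)^k$ to $\{i,\dots,i+k-1\}$ by making $j$ moves at $i+j$, for $j=k-1,\dots,1$. This gives the claim about \eqref{frozens}. Making $j$ moves at $i$, starting from $i^k$, gives \eqref{boundary}.
\end{proof}

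\begin{prop}\label{existence}
Suppose that $y\in\Conf_nV(\Qt)$ and $c\in\Q^n$ satisfy \eqref{ineq}. Then the extension $f$ of Lemma~\ref{parking} satisfies \eqref{three} for every $\beta$ and every cyclic quadruple, with or without repeated labels.
\end{prop}

\begin{proof}
\emph{Step 1: a bound on the slopes of $y$.}
Let $T$ be a $(k-1)$-element set avoiding $i-1$ and $i$. Taking its elements in the order $\prec$, change them to $i+1,\dots,i+k-1$. At each step \eqref{mono} follows from a Pl\"ucker relation, so
$$D_i(T)\le F_i^--F_i\le c_i.$$
Equivalently, $y(U\setminus\{i\})-y(U\setminus\{i-1\})\le c_i$ for any $(k+1)$-element set $U$ containing $i-1$ and $i$. If $U$ contains a cyclic interval $u,u+1,\dots,p$, we can sum over $u<i\le p$ to get
\begin{equation}\label{interval}
y(U\setminus\{p\})-y(U\setminus\{u\})\le c_{u+1}+\dots+c_p.
\end{equation}

\emph{Step 2: parking the relation.}
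A move inside $\beta$ adds the same constant to all six terms of \eqref{three}, so we may assume that $\beta$ is a set. If one of $p,q,r,s$ lies in $\beta$, then by \eqref{rule}, lowering it by one adds the same constant to each of the three sums in \eqref{three}. So we may replace each of $p,q,r,s$ by the largest integer not exceeding it whose label is outside $\beta$. This operation is weakly increasing and commutes with adding $n$, so the quadruple stays cyclic.

If the four labels are now distinct, \eqref{three} is a Pl\"ucker relation for $y$. Otherwise two cyclically adjacent ones coincide, and after a rotation \eqref{three} takes the form \eqref{hive}. Writing $[pq]$ for $f(\beta pq)$, it remains to prove
\begin{equation}\label{goal}
[pp]+[qr]\le[pq]+[pr]\qquad\text{for }p,q,r\notin\beta.
\end{equation}

\emph{Step 3: proof of \eqref{goal}.}
Suppose first that $p,q,r$ are distinct, say $p<q<r<p+n$. Let $u$ be the largest integer less than $p$ whose label is outside $\beta$, so that $r\le u+n$. Put $C=c_{u+1}+\dots+c_p$. Then
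$$[pp]+[qr]\;=\;[up]+[qr]-C\;\le\;[uq]+[pr]-C\;\le\;[pq]+[pr].$$
The equality comes from moving one copy of $p$ to $u$. The first inequality follows from the Pl\"ucker relation for $(u,p,q,r)$ if $r<u+n$, and is an identity if $r=u+n$. The second is \eqref{interval} for $U=\beta upq$.

If $q=p$ or $r=p$, then \eqref{goal} is an identity. Finally, let $q=r\ne p$. There are $n-k+2\ge3$ labels outside $\beta$, so we can choose a third one, $z$. We have just shown that
$$[pp]+[qz]\le[pq]+[pz],\qquad [qq]+[pz]\le[pq]+[qz].$$
Their sum is $[pp]+[qq]\le2[pq]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\Conf_n^+V(\Qt)$ by \eqref{ineq}. It is a cone, since these inequalities are homogeneous and linear in the Pl\"ucker coordinates.

Let $f$ be a distinguished lamination representing $y$, with boundary distances $kc_i\omega_1$. By Lemma~\ref{key}, it satisfies \eqref{rule}. By Lemma~\ref{parking}, the $c_i$ are the unique solution of \eqref{frozens}, and $f$ is determined by $y$. Lemma~\ref{key} also gives
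$$F_i^--F_i=D_i(i+1,\dots,i+k-1)\le c_i,$$
so $y$ lies in the cone.

Conversely, let $y$ lie in the cone. Define $c$ by \eqref{frozens} and $f$ by Lemma~\ref{parking}. Then $f$ vanishes at every $i^k$ and satisfies \eqref{boundary}. Proposition~\ref{existence} for distinct labels shows that $f$ is a point of $\Conf_n\A(\Qt)$, and $\pi^t(f)=y$. For repeated labels it gives the hive inequalities. So $f$ is a distinguished lamination representing $y$. This proves parts (1) and (3).

For part (2), add a constant $N$ to every $y(I)$. This is the lineality action with all $\tau_i=N/k$. It fixes $F_i^--F_i$ and adds $N/\binom k2$ to each $c_i$, so \eqref{ineq} holds once $N$ is large.
\end{proof}

\section{Comparison of inequalities}

This section is not needed for Theorem~\ref{main}. Put $F_i^+=y(i,\dots,i+k-2,i+k)$. With the same $c_i$ as in \eqref{frozens}, the inequalities of \cite[(10)]{FL} are
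\begin{equation}\label{old}
F_i^+\le F_i+(k-1)c_{i+k}\qquad\text{for all }i.
\end{equation}

\begin{prop}
The inequalities \eqref{old} hold on $\Conf_n^+V(\Qt)$. They cut out this cone when $k=2$, and a strictly larger set whenever $3\le k<n$.
\end{prop}

\begin{proof}
In the second half of the proof of Lemma~\ref{key}, change every copy of $i$ instead of all but one. This gives $D_i(\gamma)\ge D_i((i-1)^{k-1})=-(k-1)c_i$ for all $\gamma$. Since $F_i-F_i^+=D_{i+k}(i,\dots,i+k-2)$, we obtain \eqref{old}. For $k=2$, both systems say that $y(i-1,i+1)\le c_i+c_{i+1}$ for all $i$.

For $m\in\Q^n$, consider the point
$$y(I)=\sum_{i\in I}\tau_i,\qquad \tau_i=\frac1k\sum_{j=1}^{k-1}j\,m_{i-k+1+j}.$$
Here \eqref{frozens} is solved by $kc_i=m_{i-k+1}+\dots+m_i$, and $\tau_i-\tau_{i-1}=m_i-c_i$. So \eqref{ineq} says that every $m_i$ is nonnegative, whereas \eqref{old} says that every sum of $k-1$ consecutive $m_i$ is nonnegative. For $k\ge3$, the vector $m=(-1,1,\dots,1)$ satisfies the second condition but not the first.
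\end{proof}

\begin{rmk}
Here is an example that can be checked without Theorem~\ref{main}. For $\Gr(3,4)$, take $(F_1,F_2,F_3,F_4)=(2,1,4,2)$, so that $c=(2,0,1,0)$. Since $F_i^+=F_{i-1}$, the inequalities \eqref{old} read $2\le2$, $2\le5$, $1\le4$ and $4\le4$. A distinguished representative would have $x_1=x_2$ and $x_3=x_4$, with $d(x_1,x_3)=3\omega_1$ and $d(x_3,x_1)=6\omega_1$. This is impossible, because the first distance forces $d(x_3,x_1)=3\omega_2$.

In this example the extension $f$ is not even a tropical point. We have $f(133)=f(233)=1$ and $f(334)=0$, so for $\beta=\{3\}$ and the quadruple $(1,2,3,4)$, the two sides of \eqref{three} are $2$ and $5$. Thus \cite[Proposition 6.8]{FL}, which asserts that every $y$ has a lift satisfying \eqref{rule}, can fail outside the cone. That proposition is used in \cite{FL} to deduce the sufficiency of \eqref{old}.
\end{rmk}

Fraser and Le expected their cone to be related to the superpotential polytopes of Rietsch and Williams \cite{RW}, and \eqref{ineq} bears this out. Shen and Weng \cite{ShW} write the superpotential in terms of $n$ lines with maps $\phi$ from each line to the preceding one. Take vectors $v_i$ over Puiseux series in $t$ whose Pl\"ucker coordinates $P(I)$ have valuations $-y(I)$, and put $\phi(v_i)=t^{c_i}v_{i-1}$. Up to sign, the $n$ summands of their potential become
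$$t^{c_i}\,\frac{P(i-1,i+1,\dots,i+k-1)}{P(i,i+1,\dots,i+k-1)}.$$
The inequalities \eqref{ineq} say exactly that these have nonnegative valuation.

\section*{Appendix: Coordinates on configurations of flags}

We prove Lemma~\ref{coords}. We have $\Delta_{i^k}=1$. For $1\le p<q<r<s\le n$, the three-term identity among the maximal minors of the $k\times nk$ matrix of all the basis vectors gives
\begin{equation}\label{classical}
\Delta_{\beta pr}\Delta_{\beta qs}=\Delta_{\beta pq}\Delta_{\beta rs}+\Delta_{\beta ps}\Delta_{\beta qr}.
\end{equation}
Use the chart with triangles $\{1,j,j+1\}$. Suppose that $\alpha$ is supported on none of them, and let $q$ and $s$ be its least and greatest entries other than $1$. Then $s\ge q+2$. Write $\alpha=\beta qs$ and apply \eqref{classical} with $p=1$ and $r=q+1$. This expresses $\Delta_\alpha$, without subtraction, through five other determinants. Each of their multisets either has fewer entries different from $1$, or has the same number and a lexicographically smaller value of $(s-q,\ \alpha_q+\alpha_s)$.

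By induction, every $\Delta_\alpha$ is a positive function, so \eqref{classical} tropicalizes to \eqref{three}. The same induction shows that a function $f$ as in the lemma is determined by its values on the chart. It therefore comes from the tropical point with those chart coordinates. Finally, for a set $I$, the function $\Delta_I$ is the pullback under $\pi$ of the Pl\"ucker coordinate indexed by $I$. Hence $\pi^t$ is well defined and is given by restriction. \qed

\end{document}
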